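# Counting the measures of maximal entropy of Kan endomorphisms, and a spectral gap for the interior measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Núñez-Madariaga, Ramírez and Vásquez proved that a partially hyperbolic Kan-like skew product has exactly three ergodic measures over any base measure with Hölder Jacobian and negative boundary exponents. We remove partial hyperbolicity, and we replace the Jacobian hypothesis by an open and dense condition on the base measure. We also treat all signs of the boundary exponents: a $C^{1+\alpha}$ Kan-like map has three ergodic measures of maximal entropy if their product is positive, and two otherwise. The interior measure is always hyperbolic, including for the fibered maps for which this was left open. Finally, we prove a spectral gap. It gives exponential mixing and determines the equilibrium states of an open set of Hölder potentials, which need not be constant on fibers.

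## 1. Introduction

### 1.1 Setting

Let $X=\mathbb T^d$, $I=[0,1]$, $M=X\times I$ and $M^\circ=X\times(0,1)$. Let $\pi:M\to X$ be the projection and $E:X\to X$ a $k$-to-one $C^1$ expanding map. We call
$$K(\theta,t)=(E\theta,f_\theta(t))$$
a **Kan system** if the following two conditions hold.

**(H1)** Each $f_\theta$ is an increasing $C^1$ diffeomorphism of $I$, the derivative $f'_\theta(t)$ is jointly continuous, and $\|f_\theta-f_{\theta'}\|_\infty\le C\,d(\theta,\theta')^\alpha$ for some $\alpha\in(0,1]$.

**(H2)** $E$ has fixed points $p,q$ such that $f_p(t)<t<f_q(t)$ on $(0,1)$, and $f'_p(j)\ne1$, $f'_q(j)\ne1$ for $j=0,1$.

We call $K$ **regular** if $f'_\theta(t)$ is Hölder in $(\theta,t)$. No domination between base and fiber is assumed.

Every Kan-like map of [NRV] is a Kan system. So is, after a change of coordinates, every *fibered map* $\tilde K$ satisfying conditions [F1]–[F4] of [NRV]. Such a map is a boundary-preserving partially hyperbolic $C^1$ local diffeomorphism of $M$. It has an invariant Hölder center foliation with leaves $t\mapsto\Theta(\theta,t)=(c(\theta,t),t)$, where $c(\theta,0)=\theta$, and it behaves as in (H2) on two invariant leaves.

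The conjugate $K=\Theta^{-1}\tilde K\Theta$ is a skew product, and $f_\theta(t)$ is the last coordinate of $\tilde K\Theta(\theta,t)$. The derivative $f'_\theta(t)$ is the multiplier of $D\tilde K$ on the continuous center vector field whose last component is $1$. Thus (H1) holds, and center exponents become fiber exponents. If $\tilde K$ is $C^{1+\alpha}$, its center bundle is Hölder (see [HPS]), so $K$ is regular.

All measures are probabilities. A **lift** of an ergodic $E$-invariant measure $\nu$ is an ergodic $K$-invariant measure $\eta$ with $\pi_*\eta=\nu$. Its exponent is $\lambda(\eta)=\int\log f'_\theta(t)\,d\eta$. The boundary lifts $\mu_j=\nu\times\delta_j$ have exponents
$$\lambda_j=\lambda_j(\nu)=\int\log f'_\theta(j)\,d\nu ,\qquad j=0,1 .$$
Every other lift is **interior**, that is, carried by $M^\circ$.

We say that $\nu$ has **bounded distortion** if it is ergodic, fully supported, and has a Jacobian with the following property. For some $C,r_0>0$,
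$$C^{-1}\le J_\nu E^n(\theta)/J_\nu E^n(\theta')\le C$$
whenever $d(E^i\theta,E^i\theta')<r_0$ for $0\le i\le n$. A **Gibbs measure** is the equilibrium state of a Hölder potential. Gibbs measures have bounded distortion.

### 1.2 Previous results

Kan [Kan] discovered the intermingled basins of these maps. Bonifant and Milnor [BM] constructed the interior measure when the fiber maps have negative Schwarzian derivative; see also Keller [Ke].

Without a Schwarzian condition, the best result I know for these endomorphisms is the main theorem of [NRV]. It assumes that $K$ is a partially hyperbolic $C^1$ skew product, that $\nu$ has Hölder Jacobian, and that $\lambda_0,\lambda_1<0$. It gives a unique interior lift $\mu$, carried by a graph separating two intermingled basins. This lift has $\lambda(\mu)>0$ and is a limit of periodic measures. It has full support if $K$ is $C^2$, by the work of Gan and Shi [GS].

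For general fibered maps, [NRV] obtains only $\lambda(\mu)\ge0$ and explicitly leaves open the possibility $\lambda(\mu)=0$. Its results on equilibrium states require potentials that are constant on fibers.

Related results are known in neighboring settings.

- Gharaei and Homburg [GH] describe i.i.d. compositions of interval diffeomorphisms according to the signs of the boundary exponents. A class with zero exponents over the doubling map is studied in [HR].
- For partially hyperbolic diffeomorphisms with compact center leaves, measures of maximal entropy are counted in [RRTU, RT]. Transitivity of interval extensions of Anosov diffeomorphisms is studied in [X, LX].
- The usual tool for excluding zero exponents is the invariance principle [L2, AV]. Gan, Tong and Yang [GTY] proved it for $C^1$ diffeomorphisms with a dominated splitting and one-dimensional center.
- Exponential mixing of measures of maximal entropy is known for strongly positively recurrent diffeomorphisms [BCS]. Delplanque and Li [DL] proved it for mixing $C^\infty$ maps with $h_{\rm top}>(\dim M-1)R$, where $R$ is the exponential growth rate of the derivative. Kan-like maps never satisfy this inequality, since $h_{\rm top}=\log k\le dR$.

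### 1.3 New results

**Theorem A (classification).** *Let $K$ be a Kan system and let $\nu$ have bounded distortion.*

1. *If $\lambda_0\lambda_1>0$, then $\nu$ has exactly one interior lift. Its exponent is nonzero, with sign opposite to that of $\lambda_0$ and $\lambda_1$.*
2. *If $\lambda_0\lambda_1<0$, then $\nu$ has no interior lift.*
3. *If $\lambda_0\lambda_1=0$, $K$ is regular and $\nu$ is Gibbs, then $\nu$ has no interior lift.*

Part 1 settles the question left open in [NRV]. Part 3 is false for $C^1$ maps (Example 8.1).

Let $\mathcal M^-$ be the set of $E$-invariant measures with $\lambda_0,\lambda_1<0$, with the weak\* topology.

**Theorem B (no Jacobian hypothesis).** *For every Kan system there is an open and dense set $\mathcal G\subset\mathcal M^-$, containing all measures of bounded distortion in $\mathcal M^-$, such that the following holds for every ergodic $\nu\in\mathcal G$.*

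1. *There is a measurable $\sigma:X\to(0,1)$ such that, for $\nu$-a.e. $\theta$, the height of $K^n(\theta,t)$ tends exponentially fast to $0$ if $t<\sigma(\theta)$, and to $1$ if $t>\sigma(\theta)$. In particular, the basins of $\mu_0$ and $\mu_1$ cover $\nu\times\mathrm{Leb}$-almost all of $M$.*
2. *The measure $\mu=(\mathrm{id},\sigma)_*\nu$ is the only interior lift, and $\lambda(\mu)>0$.*
3. *The measure $\mu$ depends continuously on $\nu$. It is a limit of measures on interior periodic orbits with positive exponent.*
4. *If $\nu$ has bounded distortion, both basins meet every nonempty open set in positive $\nu\times\mathrm{Leb}$ measure. If in addition $K$ is regular, then $\operatorname{supp}\mu=M$.*

*Conversely, every ergodic $\nu\in\mathcal M^-$ whose interior lifts all have positive exponent belongs to $\mathcal G$.*

So $\mathcal G$ is the exact range of validity of parts 1–3. It can differ from $\mathcal M^-$ (Example 8.2).

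**Theorem C (equilibrium states and mixing).** *Let $K$ be a Kan system, and let $\phi:X\to\mathbb R$ be Hölder with equilibrium state $\nu\in\mathcal M^-$. Fix $\beta\in(0,1]$. For every $\Psi$ in a neighborhood of $0$ in $C^\beta(M)$, the potential $\Phi=\phi\circ\pi+\Psi$ has the following properties.*

1. *Exactly one invariant measure $\mu^\Psi$ maximizes $h(\eta)+\int\Phi\,d\eta$ among invariant measures carried by $M^\circ$. The maximum $\mathcal P^\circ(\Psi)$ is analytic in $\Psi$. For $\Psi=0$, the maximizer is the interior lift of $\nu$.*
2. *There are $C>0$ and $\kappa<1$ such that, for $u\in C^\beta(M)$ and bounded measurable $v$,*
$$\Big|\int u\cdot v\circ K^n\,d\mu^\Psi-\int u\,d\mu^\Psi\int v\,d\mu^\Psi\Big|\le C\kappa^n\|u\|_{C^\beta}\|v\|_\infty .$$
*Each real $u\in C^\beta(M)$ satisfies the central limit theorem, possibly with zero variance.*
3. *The pressure of $\Phi$ is $\max(\mathcal P_0,\mathcal P^\circ,\mathcal P_1)$, where $\mathcal P_j$ is the pressure on $X\times\{j\}$. Every ergodic equilibrium state is either $\mu^\Psi$ or one of the two boundary Gibbs measures. All seven nonempty combinations of these three occur for arbitrarily small $\Psi$.*

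**Corollary D.** *Consider a regular Kan system, for instance a $C^{1+\alpha}$ Kan-like or fibered map. Compute $\lambda_0,\lambda_1$ for the measure of maximal entropy of $E$. There are exactly three ergodic measures of maximal entropy if $\lambda_0\lambda_1>0$, and exactly two otherwise. Each of them is exponentially mixing for Hölder observables.*

The proofs rest on two steps. The first is an invariance principle that needs no holonomies (Lemma 3.1). The second is a singular change of the fiber coordinate in which, when $\lambda_0,\lambda_1<0$, all three lifts have positive exponent. The inverse fiber maps then contract on average, and the methods of iterated random functions [DF, HH] apply.

## 2. Preliminaries

We write $S_n$ for Birkhoff sums and $f^n_\theta=f_{E^{n-1}\theta}\circ\dots\circ f_\theta$. The metric on $X$ is one that $E$ expands. Constants $C,c>0$ and $\kappa\in(0,1)$ may change from line to line.

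We use the standard theory of expanding maps and Gibbs measures [Bo, PU], together with two further facts.

**(F1)** Every $K$-invariant $\eta$ satisfies $h(\eta)=h(\pi_*\eta)$. This follows from the Ledrappier–Walters formula [LW], because an $(n,\varepsilon)$-separated subset of a fiber has at most $1+n/\varepsilon$ points.

**(F2)** If $\eta$ is invariant, $u$ is measurable and finite a.e., and $u-u\circ K$ is bounded above, then $\int(u-u\circ K)\,d\eta=0$. To see this, truncate $u$ at $\pm R$. Fatou's lemma gives integrability, and dominated convergence gives the value.

### Symbolic Kan systems

Let $(\Sigma,T)$ be a two-sided mixing subshift of finite type. Let $\mathcal F_m$ be generated by the coordinates $\omega_i$ with $i\le m$, and $\mathcal F^+$ by those with $i\ge0$. A *symbolic Kan system* consists of the following data.

- An ergodic measure $\mathbb P$, positive on cylinders, such that
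$$\mathbb P(G\cap A)\ge c\,\mathbb P(G)\,\mathbb P(A)\tag{2.1}$$
whenever $G\in\mathcal F_0$ and $A\in\mathcal F^+$ lie in the same cylinder $\{\omega_0=b\}$.
- Increasing $C^1$ diffeomorphisms $f_\omega$ of $I$, with $f'_\omega(t)$ jointly continuous, and constants $C_0$ and $\rho<1$ such that
$$\|f_\omega-f_{\omega'}\|_\infty\le C_0\rho^n\quad\text{if }\omega_i=\omega'_i\text{ for }|i|\le n.\tag{2.2}$$
- Two periodic orbits $\bar p,\bar q$ along which $f_\omega$ equals maps $f_p,f_q$ as in (H2).

The system is *of Hölder type* if $f'_\omega(t)$ is Hölder and $\mathbb P$ is Gibbs.

A Kan system and a measure $\nu$ of bounded distortion give a symbolic Kan system, as follows. Take a Markov partition of small diameter, with coding map $\Pi:\Sigma\to X$, and put $f_\omega=f_{\Pi\omega}$. The boundary of the partition is closed, nowhere dense and forward invariant. It is therefore $\nu$-null, since $\nu$ is ergodic and fully supported. So the natural extension of $\nu$ is a measure $\mathbb P$ on $\Sigma$.

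Bounded distortion of inverse branches gives (2.1) for cylinders, and hence for all $G$ and $A$. The fixed points $p,q$ have periodic codes. If $K$ is regular and $\nu$ is Gibbs, the resulting system is of Hölder type.

An *invariant graph* is a measurable $\gamma:\Sigma\to I$ with $f_\omega(\gamma(\omega))=\gamma(T\omega)$ a.e. Its exponent is $\lambda(\gamma)=\int\log f'_\omega(\gamma(\omega))\,d\mathbb P$. It is *interior* if $0<\gamma<1$ a.e.

**Lemma 2.1.** *Every ergodic invariant measure on $\Sigma\times I$ over $\mathbb P$ is carried by an invariant graph. Consequently, the lifts of $\nu$ are exactly the measures $(\Pi,\gamma)_*\mathbb P$ with $\gamma$ an invariant graph.*

*Proof.* The conditional measures satisfy $(f_\omega)_*\eta_\omega=\eta_{T\omega}$. So the median $\gamma(\omega)=\min\{t:\eta_\omega[0,t]\ge1/2\}$ is an invariant graph. The invariant sets $\{t\le\gamma\}$ and $\{t\ge\gamma\}$ have measure at least $1/2$, hence measure $1$. For the second claim, pass to the natural extension of a lift. ∎

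Two symmetries preserve symbolic Kan systems and the Hölder type. Both exchange the roles of $\bar p$ and $\bar q$.

- *Reflection* $t\mapsto1-t$ exchanges the boundaries.
- *Time reversal* replaces $T$ by $T^{-1}$ and $f_\omega$ by $f_{T^{-1}\omega}^{-1}$, and reads sequences backwards. It preserves invariant graphs and changes the sign of every exponent.

## 3. An invariance principle without holonomies

The next lemma is in the spirit of [L2, AV]. It uses neither (2.1) nor the periodic orbits. The idea is that a graph with nonpositive exponent can be tracked from one of subexponentially many initial heights, and so few choices cannot predict the future symbols.

**Lemma 3.1.** *Let $\gamma$ be an invariant graph with $\lambda(\gamma)\le0$. Let $J\subset(0,1)$ be open, with $\mathbb P(\gamma\in J)>0$. Then there are $m\ge0$ and $G\in\mathcal F_m$ such that $\mathbb P(G)>0$ and $\gamma\in J$ a.e. on $G$.*

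*Proof.* Put $\ell(\omega)=\log f'_\omega(\gamma(\omega))$.

*Step 1: changing the distant future.* Fix $\varepsilon_0>0$ with $\rho e^{2\varepsilon_0}<1$. Choose $r>0$ so small that $\mathbb P(\operatorname{dist}(\gamma,I\setminus J)>2r)>0$ and
$$|\log f'_\omega(t)-\log f'_\omega(t')|\le\varepsilon_0\quad\text{whenever }|t-t'|\le2r.$$
Define
$$W(\omega)=\sup_{i\ge0}\ \sum_{n>i}\rho^n\exp\sum_{i<l<n}\big(\ell(T^{-l}\omega)+\varepsilon_0\big).$$
Birkhoff's theorem and $\int\ell\,d\mathbb P\le0$ give $\sum_{i<l<n}\ell(T^{-l}\omega)\le\varepsilon_0n+C(\omega)$ for all $0\le i<n$. So $W<\infty$ a.e. Fix $m$ such that
$$\Gamma=\{\operatorname{dist}(\gamma,I\setminus J)>2r,\ \ C_0\rho^mW\le r\}$$
has positive measure.

Suppose that

- $T^j\omega\in\Gamma$;
- $|f^i_\omega(t)-\gamma(T^i\omega)|\le r$ for $0\le i\le j$;
- $\omega'_i=\omega_i$ for all $i\le j+m$.

We claim that $f^j_{\omega'}(t)\in J$. Put $e_i=|f^i_{\omega'}(t)-f^i_\omega(t)|$. Then $e_0=0$. If $i<j$ and $e_i\le r$, then (2.2) and the mean value theorem give
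$$e_{i+1}\le e^{\ell(T^i\omega)+\varepsilon_0}e_i+C_0\rho^{m+j-i}.$$
Iterating this inequality shows, by induction, that $e_i\le C_0\rho^mW(T^j\omega)\le r$ for all $i\le j$. Hence $|f^j_{\omega'}(t)-\gamma(T^j\omega)|\le2r$, which proves the claim.

*Step 2: rounding the initial height.* Fix $\varepsilon>0$. For a.e. $\omega$ and all large $n$, we have $\max_{i\le n}S_i\ell(\omega)\le\varepsilon n/3$. For large $n$, every $\log f'_\omega$ also oscillates by at most $\varepsilon/3$ on intervals of length $e^{-\varepsilon n/3}$. By induction on $i$, if $|t-\gamma(\omega)|\le e^{-\varepsilon n}$, then
$$|f^i_\omega(t)-\gamma(T^i\omega)|\le e^{-\varepsilon n+S_i\ell(\omega)+i\varepsilon/3}\le e^{-\varepsilon n/3}\le r\qquad(0\le i\le n).$$

*Step 3: a martingale estimate.* Suppose that the lemma fails. Then $Q=\mathbb P(\gamma\notin J\mid\mathcal F_m)$ is positive a.e., since otherwise $G=\{Q=0\}$ would do. Put
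$$u=Q-1_{\{\gamma\notin J\}},\qquad 3\delta=\int_\Gamma Q\,d\mathbb P>0.$$

Divide $I$ into $\lceil e^{\varepsilon n}\rceil$ equal closed intervals $D$. Set $b_j^D(\omega)=1$ if $f^j_{\omega'}(D)\subset J$ for every $\omega'$ that agrees with $\omega$ in all coordinates $\le j+m$. Otherwise set $b^D_j(\omega)=0$. This function is $\mathcal F_{j+m}$-measurable.

Take $D\ni\gamma(\omega)$. If $b^D_j(\omega)=1$, then $\gamma(T^j\omega)\in J$, so $u(T^j\omega)=Q(T^j\omega)\ge0$. By Steps 1 and 2, for large $n$ we have $b^D_j(\omega)=1$ whenever $j<n$ and $T^j\omega\in\Gamma$. Birkhoff's theorem therefore gives, for every $\varepsilon>0$,
$$\liminf_{n\to\infty}\ \max_D\ \frac1n\sum_{j<n}b_j^D\cdot u\circ T^j\ \ge\ 3\delta\quad\text{a.e.}\tag{3.1}$$

On the other hand, $\mathbb E[u\mid\mathcal F_m]=0$. Choose $L$ with $\|u-\mathbb E[u\mid\mathcal F_{m+L}]\|_1<\delta$, and write
$$\mathbb E[u\mid\mathcal F_{m+L}]=\sum_{i=1}^Lu_i,\qquad u_i=\mathbb E[u\mid\mathcal F_{m+i}]-\mathbb E[u\mid\mathcal F_{m+i-1}].$$
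For fixed $D$ and $i$, the sequence $(b^D_j\cdot u_i\circ T^j)_j$ consists of martingale differences for the filtration $(\mathcal F_{m+i+j})_j$, bounded by $2$. By Azuma's inequality, the sum of its first $n$ terms exceeds $\delta n/L$ with probability at most $\exp(-\delta^2n/(8L^2))$.

Now take $\varepsilon<\delta^2/(8L^2)$. By a union bound over $D$ and $i$ and the Borel–Cantelli lemma, the functions $u_i$ together contribute at most $\delta$ to the left side of (3.1). By Birkhoff's theorem, the remainder $u-\sum u_i$ contributes at most $\delta$. This contradicts (3.1). ∎

## 4. The sign of the interior exponent

We continue with a symbolic Kan system. Put $a(\omega)=\log f'_\omega(0)$, so that $\lambda_0=\int a\,d\mathbb P$. Consider the assumption
$$\lambda_0<0,\qquad\text{or}\qquad\lambda_0=0\text{ and the system is of Hölder type.}\tag{$*$}$$

**Lemma 4.1.** *Assume $(*)$. For each $\delta_0>0$ there are $\delta>0$ and sets $A_n\in\mathcal F^+$ such that $\sum_n\mathbb P(A_n)=\infty$, and $f^i_\omega(\delta)\le\delta_0$ for $\omega\in A_n$ and $0\le i\le n$.*

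*Proof. The case $\lambda_0<0$.* Let $\varepsilon=|\lambda_0|/2$. Decrease $\delta_0$ so that $f_\omega(t)\le e^{a(\omega)+\varepsilon}t$ for $t\le\delta_0$.

Let $S^+_n(\omega)$ be the maximum of $S_na(\omega')$ over all $\omega'$ with the same nonnegative coordinates as $\omega$. By uniform continuity, $S_n^+-S_na=o(n)$ uniformly. So for large $R$ the set
$$A=\{S_n^++n\varepsilon\le R\text{ for all }n\ge0\}\in\mathcal F^+$$
has positive measure. Take $A_n=A$ and $\delta=e^{-R}\delta_0$.

*The case $\lambda_0=0$.* There are $\beta,C_1>0$ with $f_\omega(t)\le t\exp(a(\omega)+C_1t^\beta)$. Let $\mathcal F_n^+$ be generated by $\omega_0,\dots,\omega_n$, and put
$$Y_n=\beta\sum_{j\ge0}\mathbb E[a\circ T^j\mid\mathcal F_n^+].$$
Gibbs measures are exponentially $\psi$-mixing [Bo], and $a$ is Hölder with mean zero. So the $j$-th term is $O(\kappa^{j-n})$ for $j\ge n$. For $j<n$ it differs from $a\circ T^j$ by $O(\kappa^{\min(j,n-j)})$. Thus $Y_n$ is a martingale, and $|Y_n-\beta S_na|\le C$.

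Along $\bar p$, the function $a$ is a nonzero constant. Fix $N$ so large that $|Y_{n+N}-Y_n|\ge1$ whenever $\omega_n,\dots,\omega_{n+N}$ follows $\bar p$ after a connecting word of bounded length. By (2.1), this event has conditional probability at least $c>0$ given $\mathcal F^+_n$. Hence there are $b,v>0$ such that the martingale differences $\xi_j=Y_{(j+1)N}-Y_{jN}$ satisfy
$$|\xi_j|\le b,\qquad\mathbb E[e^{\xi_j}\mid\mathcal F^+_{jN}]\ge1+v.$$

For large $R$, define
$$w_j=\frac{e^{Y_{jN}}}{R-\sum_{i<j}e^{Y_{iN}}}$$
up to the stopping time $\tau=\min\{j:w_j>1/2\}$. The denominators stay positive, and $w_{j+1}=e^{\xi_j}w_j/(1-w_j)$ for $j<\tau$. Let $V(w)=-\log w+2w/v$. On $\{j<\tau\}$,
$$\mathbb E[V(w_{j+1})-V(w_j)\mid\mathcal F^+_{jN}]\ge\log(1-w_j)+2w_j\ge0,$$
and the increments are uniformly bounded. If $\mathbb E\tau<\infty$, optional stopping gives
$$\log R-C\le\mathbb EV(w_0)\le\mathbb EV(w_\tau)\le\log2+2e^b/v.$$
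This fails for large $R$. So we may fix $R$ with $\mathbb E\tau=\infty$.

Put $A_n=\{\tau>\lfloor n/N\rfloor\}$. Then $\sum_n\mathbb P(A_n)=\infty$. On $A_n$ we have $\sum_{i\le n}e^{\beta S_ia}\le R'$, with $R'$ independent of $n$. Choose $\delta$ so that $C_1(e\delta)^\beta R'\le1$ and $e\delta (R')^{1/\beta}\le\delta_0$. By induction, the heights $t_i=f^i_\omega(\delta)$ satisfy
$$t_i\le\delta\exp\Big(S_ia+C_1\sum_{l<i}t_l^\beta\Big)\le e\delta\,e^{S_ia}\le\delta_0\qquad(i\le n).\qquad∎$$

**Proposition 4.2.** *Under $(*)$, every interior invariant graph has positive exponent.*

*Proof.* Suppose that $\gamma$ is interior and $\lambda(\gamma)\le0$. Choose $\delta_0$ so that $\mathbb P(\gamma\in J)>0$ for $J=(\delta_0,1-\delta_0)$. Take $G\in\mathcal F_m$ from Lemma 3.1, and $\delta$ and $A_n$ from Lemma 4.1. After passing to subsets, we may assume that $\omega_m=b$ on $G$ and that $\omega_0=b'$ on every $A_n$.

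The conditions on $f_p$ in (H2) are $C^1$-open. So $\bar p$ has a closed neighborhood $U$ such that $\bar f=\max_{\omega\in U}f_\omega$ satisfies $\bar f(t)<t$ on $(0,1)$. In particular, $\bar f^n(t)\to0$ for $t<1$.

Let $B$ be a cylinder on the coordinates $m,\dots,N$ that begins with $b$, ends with $b'$, and follows $\bar p$ apart from two connecting words of bounded length. For $\omega\in B$ we have $T^i\omega\in U$ for $n_0\le i<N-n_0$, with $n_0$ independent of $N$. If $L$ is a common bi-Lipschitz constant of the maps $f_\omega$, then for large $N$
$$f^N_\omega(1-\delta_0)\le L^{n_0}\,\bar f^{\,N-2n_0}(1-L^{-n_0}\delta_0)\le\delta\qquad(\omega\in B).$$

Fix such an $N$ and put $H_n=G\cap B\cap T^{-N}A_n$. Two applications of (2.1) give $\mathbb P(H_n)\ge c\,\mathbb P(A_n)$. Hence $\sum_n\mathbb P(H_n)=\infty$.

By monotonicity, a.e. $\omega\in H_n$ satisfies
$$\gamma(\omega)>\delta_0,\qquad\gamma(T^i\omega)\le\delta_0\quad(N\le i\le N+n).$$
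So $T^{N+n}H_n$ and $T^{N+n'}H_{n'}$ are disjoint modulo null sets whenever $n'\ge n+N$. This gives $\sum_n\mathbb P(H_n)\le N$, a contradiction. ∎

Reflection and time reversal now give the following.

**Corollary 4.3.** *If some $\lambda_j$ is negative, every interior invariant graph has positive exponent. If some $\lambda_j$ is positive, every interior invariant graph has negative exponent. If some $\lambda_j$ vanishes and the system is of Hölder type, both conclusions hold.*

Together with Lemma 2.1, this proves parts 2 and 3 of Theorem A.

## 5. Expansion on average

Use the fiber coordinate
$$x=\zeta(t)=\frac1{1-t}-\frac1t\in\mathbb R,\qquad F_\theta=\zeta\circ f_\theta\circ\zeta^{-1}.$$
Put
$$\psi(\theta,t)=\log F'_\theta(\zeta(t))=\log f'_\theta(t)+\Delta(\theta,t),\qquad\Delta(\theta,t)=\log\frac{\zeta'(f_\theta(t))}{\zeta'(t)} .$$
Since $\zeta'(t)=t^{-2}+(1-t)^{-2}$, the function $\Delta$ extends continuously to $M$, with $\Delta(\theta,j)=-2\log f'_\theta(j)$. By (F2), it has integral zero for every invariant measure carried by $M^\circ$. Therefore
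$$\int\psi\,d\mu_j=-\lambda_j,\qquad\int\psi\,d\eta=\lambda(\eta)\quad\text{for interior }\eta.\tag{5.1}$$

The continuous functions $g_n(\theta)=\min_{t\in I}S_n\psi(\theta,t)$ satisfy $g_{n+l}\ge g_n+g_l\circ E^n$ and $(F^n_\theta)'\ge e^{g_n(\theta)}$. For an $E$-invariant $\nu$, define
$$\chi(\nu)=\lim_n\frac1n\int g_n\,d\nu=\sup_n\frac1n\int g_n\,d\nu,\qquad\mathcal G=\{\nu:\chi(\nu)>0\}.$$
The set $\mathcal G$ is open, because $\chi$ is a supremum of continuous functions. It lies in $\mathcal M^-$, because $\chi\le-\lambda_j$.

The next lemma is a standard semi-uniform ergodic argument; compare [SS].

**Lemma 5.1.** *For ergodic $\nu$, the number $\chi(\nu)$ is the minimum of $\int\psi\,d\eta$ over the lifts $\eta$ of $\nu$. The same holds with $\psi$ replaced by any continuous function on $M$.*

*Proof.* Every invariant $\eta$ over $\nu$ satisfies $\int\psi\,d\eta\ge\chi(\nu)$. Conversely, let $t_n(\theta)$ be the least minimizer of $S_n\psi(\theta,\cdot)$. Any limit point of
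$$\frac1n\sum_{i<n}K^i_*(\mathrm{id},t_n)_*\nu$$
is invariant, projects to $\nu$, and gives $\psi$ the integral $\chi(\nu)$. Now take ergodic components. ∎

**Lemma 5.2.** *Parts 1 and 2 of Theorem B hold for every ergodic $\nu\in\mathcal G$.*

*Proof.* By Kingman's theorem, $g_n/n\to\chi(\nu)>0$ a.e. The points $x_n(\theta)=(F^n_\theta)^{-1}(0)$ satisfy
$$|x_{n+1}(\theta)-x_n(\theta)|\le Ce^{-g_n(\theta)},\qquad F_\theta(x_{n+1}(\theta))=x_n(E\theta).\tag{5.2}$$
So they converge a.e. to a finite limit $x_\infty$ with $F_\theta(x_\infty(\theta))=x_\infty(E\theta)$. Put $\sigma=\zeta^{-1}\circ x_\infty$.

The number $F^n_\theta(x)$ has the sign of $x-x_n(\theta)$, and its modulus is at least $e^{g_n(\theta)}|x-x_n(\theta)|$. This proves part 1.

The measure $\mu=(\mathrm{id},\sigma)_*\nu$ is an interior lift. By Poincaré recurrence, every interior lift is carried by the graph of $\sigma$, so it equals $\mu$. Finally, $\lambda(\mu)\ge\chi(\nu)>0$ by (5.1). ∎

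**Proof of Theorem A, part 1.** Suppose that $\lambda_0,\lambda_1<0$. By Corollary 4.3 and (5.1), every lift gives $\psi$ a positive integral. Lemma 5.1 then shows that $\nu\in\mathcal G$, and Lemma 5.2 applies.

Suppose that $\lambda_0,\lambda_1>0$. Of the base, Lemmas 5.1 and 5.2 use only that it is a continuous map of a compact metric space. So the same argument applies to the time-reversed symbolic system. It gives a unique interior invariant graph, whose exponent in the original time direction is negative. Lemma 2.1 finishes the proof. ∎

**Proof of Theorem B, except for full support.** We have just seen that $\mathcal G$ contains every measure of bounded distortion in $\mathcal M^-$. The converse statement at the end of the theorem follows from Lemma 5.1 and (5.1).

*Density.* It suffices to show that Gibbs measures are dense among invariant measures. Periodic measures are dense [Si]. If $O$ is a periodic orbit, the equilibrium state $\nu_n$ of $-n\operatorname{dist}(\cdot,O)$ satisfies $\int\operatorname{dist}(\cdot,O)\,d\nu_n\le(\log k)/n$. So $\nu_n$ converges to the periodic measure on $O$.

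*Part 3.* Let $\nu_n\to\nu$, all ergodic and in $\mathcal G$. Any limit point of the interior lifts of $\nu_n$ is invariant and projects to $\nu$. It is therefore a convex combination $c_0\mu_0+c\mu+c_1\mu_1$. It gives the continuous function $\Delta$ integral zero, so $c_0\lambda_0+c_1\lambda_1=0$. Hence $c_0=c_1=0$, which proves continuity. Since $\mathcal G$ is open, we may take the $\nu_n$ periodic. Their interior lifts are then periodic and have positive exponent.

*Intermingled basins.* Let $\nu$ have bounded distortion. Then $E$ and its inverse branches preserve $\nu$-null sets. Since the graph of $\sigma$ is invariant, it follows that $K^{-1}(\operatorname{supp}\mu)=\operatorname{supp}\mu$.

The iterated $E$-preimages of any point are dense. Near $p$ we have $f_\theta\le\bar f$, with $\bar f$ as in the proof of Proposition 4.2. Following the inverse branch that fixes $p$, we see that every point of $M^\circ$ has a backward orbit converging to $(p,1)$. In the same way, it has one converging to $(q,0)$.

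Thus $\operatorname{supp}\mu$ contains these two points and all their preimages, and hence both boundary tori. So on every ball, $\sigma$ takes values arbitrarily close to $0$, and arbitrarily close to $1$, on sets of positive $\nu$-measure. By part 1, the basins are intermingled. ∎

## 6. Full support

The next proposition, applied to $Z=M^\circ\cap\operatorname{supp}\mu$, completes the proof of Theorem B. The idea of linearizing at a boundary fixed point comes from [GS].

**Proposition 6.1.** *Let $K$ be regular. If $Z$ is a nonempty relatively closed subset of $M^\circ$ with $K^{-1}Z=Z$, then $Z=M^\circ$.*

*Proof.* Suppose that $Z\ne M^\circ$. Write $Z_\theta$ for the fiber of $Z$ over $\theta$. Put $a(\theta)=\log f'_\theta(0)$ and $a_p=a(p)<0$. Let $\tau$ be the inverse branch of $E$ fixing $p$, defined on a small ball $B$ around $p$.

*Step 1: $Z_p$ is neither empty nor all of $(0,1)$.* The complement of $Z$ is open and invariant, and the preimages of $p$ are dense. So $Z_p\neq(0,1)$.

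As in Section 5, $Z$ contains points with heights tending to $0$. After taking preimages of a fixed order, we may assume that they lie over $B$. Follow each of them backwards along $\tau$ until its height first exceeds $1/2$. The number of steps tends to infinity, and the final height is at most $\max_\theta f_\theta^{-1}(1/2)<1$. A limit point lies in $\{p\}\times Z_p$.

Since $Z_p$ is $f_p$-invariant, both $Z_p$ and its complement accumulate at $0$.

*Step 2: rescaling.* Let $Z^*\subset X\times\mathbb R$ be the set of limits of sequences $(\theta_i,y_i)$ such that $(\theta_i,e^{y_i+n_ia_p})\in Z$ for some integers $n_i\to\infty$. This set is closed and invariant under $y\mapsto y\pm a_p$. We regard it as a compact subset of $X\times\mathbb S$, where $\mathbb S=\mathbb R/a_p\mathbb Z$. Since $f_\theta(t)/t\to e^{a(\theta)}$ uniformly as $t\to0$, and $K^{-1}Z=Z$, its fibers satisfy
$$Z^*_{E\theta}=Z^*_\theta+a(\theta).\tag{6.1}$$

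We claim that $Y=Z^*_p$ is neither empty nor all of $\mathbb S$. For $\theta\in B$ and $0\le t\le t_*$, with $t_*$ small, put $\Lambda_n(\theta,t)=e^{-na_p}f^n_{\tau^n\theta}(t)$. Then
$$\log\partial_t\Lambda_n(\theta,t)=\sum_{i<n}\Big(\log f'_{\tau^{n-i}\theta}\big(f^i_{\tau^n\theta}(t)\big)-a_p\Big).$$
By regularity, the $i$-th term is $O(\kappa^i+\kappa^{n-i}d(\theta,p)^\beta)$ for some $\beta>0$. For fixed $i$, it converges uniformly as $n\to\infty$ to its value at $\theta=p$. So, as $n\to\infty$ and $\theta\to p$, the maps $\Lambda_n(\theta,\cdot)$ converge in $C^1$ to a map $\Lambda$ with $\Lambda(0)=0$ and $\Lambda'>0$.

We have $K^n(\tau^n\theta,t)=(\theta,e^{na_p}\Lambda_n(\theta,t))$. Since $Z$ is closed and $K^{-1}Z=Z$, it follows that for $0<t<t_*$,
$$\log\Lambda(t)\in Y\iff t\in Z_p .$$
Step 1 now gives the claim.

*Step 3: a cohomological obstruction.* The preimages of any $\theta$ accumulate at any $\theta'$. By (6.1) and compactness, $Z^*_{\theta'}$ contains a translate of $Z^*_\theta$. A closed subset of a circle cannot properly contain a translate of itself. So every fiber is a translate of $Y$.

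The stabilizer $\Gamma\subset\mathbb S$ of $Y$ is a proper closed subgroup, hence finite. Write $Z^*_\theta=Y+b(\theta)$ with $b:X\to\mathbb S/\Gamma$. The graph of $b$ is $\{(\theta,y):Y+y\subset Z^*_\theta\}$, which is closed. So $b$ is continuous, and (6.1) gives $b\circ E=b+a$.

Since $a$ is real-valued, $b_*E_*=b_*$ on $H_1(X)$. All eigenvalues of $E_*$ have modulus greater than $1$ [Sh], so $b_*=0$. Hence $b$ lifts to a continuous real function $\tilde b$. The function $a-\tilde b\circ E+\tilde b$ is continuous with values in a discrete set, so it is constant. Evaluating it at $p$ and $q$ gives $a(p)=a(q)$. This contradicts $a(p)<0<a(q)$. ∎

I do not know whether regularity is needed for full support.

## 7. The spectral gap and the proof of Theorem C

After adding a constant and a Hölder coboundary to $\phi$, we may assume that $\sum_{E\theta'=\theta}e^{\phi(\theta')}=1$. The pressure of $\phi$ is then $0$. Define
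$$\mathcal Lu(z)=\sum_{Kz'=z}e^{\phi(\pi z')}u(z').$$
On functions of $\theta$ alone, this is the usual transfer operator. For such functions, $\mathcal L^nu\to\int u\,d\nu$ uniformly if $u$ is continuous. If $u$ is Hölder, the convergence is exponential in every Hölder norm of sufficiently small exponent.

We identify $M^\circ$ with $X\times\mathbb R$ through $\zeta$, and put $w=1+|x|$. Note that $\zeta'$ is comparable to $w^2$. By Theorem B, $\nu\in\mathcal G$.

### 7.1 Moment estimates

**Lemma 7.1.** *For every sufficiently small $s>0$, there are $C$ and $\kappa<1$ such that*
$$\mathcal L^n(e^{-sg_n})\le C\kappa^n,\qquad\mathcal L^n(w^s)\le C\kappa^nw^s+C.\tag{7.1}$$

*Proof.* Choose $l$ with $\int g_l\,d\nu>0$. From $\sum_{i<N}S_l\psi\circ K^i=l\,S_N\psi+O(l^2)$ we get
$$g_N\ge\frac1l\sum_{i<N}g_l\circ E^i-Cl.$$
Also $\mathcal L^N(g_l\circ E^i)=\mathcal L^{N-i}g_l$, which tends uniformly to $\int g_l\,d\nu$ as $N-i\to\infty$. So $\mathcal L^Ng_N\ge1$ everywhere for some $N$. For small $s$ it follows that
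$$\sup\mathcal L^N(e^{-sg_N})\le1-s+O(s^2)<1.$$
The sequence $\sup\mathcal L^n(e^{-sg_n})$ is submultiplicative, which gives the first bound.

If $K^n(\theta',x')=(\theta,x)$, then (5.2) gives
$$|x'|\le e^{-g_n(\theta')}|x|+C\sum_{i<n}e^{-g_i(\theta')}.$$
Raise this to the power $s\le1$, and use $\mathcal L^n(e^{-sg_i})=\mathcal L^{n-i}\mathcal L^i(e^{-sg_i})\le C\kappa^i$. This gives the second bound. ∎

### 7.2 The gap

Fix $s\le\beta$ so small that (7.1) holds for both $s$ and $2s$, and $\phi$ is $\alpha s$-Hölder. For a continuous function $u$ on $X\times\mathbb R$, put
$$[u]_v=\sup\frac{|u(\theta,x)-u(\theta,x')|}{|x-x'|^s},\qquad[u]_h=\sup\frac{|u(\theta,x)-u(\theta',x)|}{d(\theta,\theta')^{\alpha s}\,w(x)^{2s}},$$
$$\|u\|_0=\sup_\theta|u(\theta,0)|+[u]_v,\qquad\|u\|=\|u\|_0+[u]_h.$$
Let $\mathcal B$ be the Banach space of functions with $\|u\|<\infty$. Note that $|u|\le\|u\|_0\,w^s$.

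Let $\mathcal A$ be the Banach algebra of functions on $M$ that are $s$-Hölder for the metric $d(\theta,\theta')^\alpha+|t-t'|$. It contains $C^\beta(M)$ and is preserved by composition with $K$.

We have $|t-t'|\le C|x-x'|/w(x)$. This is trivial if $|x-x'|\ge w(x)/2$, and follows from the mean value theorem otherwise. Together with $|u|\le\|u\|_0w^s$, it gives
$$\|\Psi u\|\le C\|\Psi\|_{\mathcal A}\|u\|\qquad(\Psi\in\mathcal A,\ u\in\mathcal B).\tag{7.2}$$

**Proposition 7.2.** *The operator $\mathcal L$ is bounded on $\mathcal B$, and $\mathcal L^n$ converges exponentially fast in norm to a projection onto the constants. On bounded functions in $\mathcal B$, this projection is $u\mapsto\int u\,d\mu$, where $\mu$ is the interior lift of $\nu$.*

*Proof.* By (7.1),
$$[\mathcal L^nu]_v\le C\kappa^n[u]_v,\qquad\|\mathcal L^nu\|_0\le C\|u\|_0.\tag{7.3}$$

Let $\theta,\tilde\theta\in X$ be at distance $r$. Lifting a shortest path between them pairs the $K^n$-preimages $(\theta',x')$ of $(\theta,x)$ with the $K^n$-preimages $(\tilde\theta',\tilde x')$ of $(\tilde\theta,x)$. For each pair:

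- $d(\theta',\tilde\theta')\le\kappa^nr$.
- The weights $e^{S_n\phi}$ differ by at most $C_nr^{\alpha s}$.
- The $t$-coordinates differ by at most $C_nr^\alpha$, by (H1). Since $w(x'),w(\tilde x')\le C_nw(x)$, this gives $|x'-\tilde x'|\le C_nw(x)^2r^\alpha$.

In the sum defining $\mathcal L^nu(\theta,x)$, change first $\theta'$, then $x'$, then the weight. The first change costs at most $[u]_h(\kappa^nr)^{\alpha s}\mathcal L^n(w^{2s})$. The other two cost at most $C_n\|u\|_0\,r^{\alpha s}w^{2s}$. By (7.1) for $2s$,
$$[\mathcal L^nu]_h\le C\kappa^n[u]_h+C_n\|u\|_0.\tag{7.4}$$
Iterate (7.4) for one $n$ with $C\kappa^n\le1/2$, and use (7.3). This shows that $\sup_n\|\mathcal L^n\|<\infty$.

Now let $\|u\|\le1$. Write $\mathcal L^nu=u_1+u_2$, where $u_1(\theta)=\mathcal L^nu(\theta,0)$. Then $\|u_1\|,\|u_2\|\le C$ and $\|u_2\|_0\le C\kappa^n$. Apply the spectral gap on $C^{\alpha s}(X)$ to $u_1$, and (7.3) and (7.4) to $u_2$. We get
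$$\Big\|\mathcal L^{l+n}u-\int u_1\,d\nu\Big\|\le C\kappa^l+C_l\kappa^n.$$
Choosing first $l$ and then $n$ makes the right side at most $1/2$. So $\mathcal L$ has spectral radius less than $1$ on $\mathcal B$ modulo constants. Since $\mathcal L1=1$, the first assertion follows.

For bounded $u$ we have $\int\mathcal Lu\,d\mu=\int u\,d\mu$, because the graph of $\sigma$ is invariant and $\mathcal L^*\nu=\nu$. Dominated convergence then identifies the limit. ∎

For the measure of maximal entropy, this gives exponential equidistribution of preimages. For $z\in M^\circ$ and $u\in C^\beta(M)$,
$$\Big|k^{-n}\sum_{K^nz'=z}u(z')-\int u\,d\mu\Big|\le C\kappa^n\|u\|_{C^\beta}\operatorname{dist}(z,\partial M)^{-s}.$$

### 7.3 The measure $\mu^\Psi$

By (7.2), the operator $\mathcal L_\Psi u=\mathcal L(e^\Psi u)$ depends analytically on $\Psi\in C^\beta(M)$. We apply perturbation theory for a simple isolated eigenvalue [Kato]. For small real $\Psi$ it gives $\mathfrak p\in\mathbb R$, $H\in\mathcal B$ and $\mathfrak m\in\mathcal B^*$, all analytic in $\Psi$, with $\mathfrak m(1)=\mathfrak m(H)=1$ and
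$$\|e^{-n\mathfrak p}\mathcal L_\Psi^nu-\mathfrak m(u)H\|\le C\kappa^n\|u\|.\tag{7.5}$$
At $\Psi=0$ we have $\mathfrak p=0$ and $H=1$, and the derivative of $\mathfrak p$ is $\mu$.

By (7.5), $H\ge0$ and $\mathfrak m$ is a positive functional. By (7.1), every point of $M^\circ$ has an iterated preimage in a fixed compact set $\{w^s\le C+1\}$. For small $\Psi$, we have $H\ge1/2$ on that set. Since $\mathcal L_\Psi H=e^{\mathfrak p}H$, it follows that $H>0$ on $M^\circ$.

The positive functional $u\mapsto\mathfrak m(Hu)$ on $\mathcal A$ defines a probability $\mu^\Psi$ on $M$. For $u,v\in\mathcal A$,
$$\int u\cdot v\circ K^n\,d\mu^\Psi=\mathfrak m\big(v\,e^{-n\mathfrak p}\mathcal L^n_\Psi(Hu)\big).$$
So $\mu^\Psi$ is invariant, and it is mixing by (7.5). For $\Psi=0$ it equals $\mu$. Hence $\int t(1-t)\,d\mu^\Psi>0$ for small $\Psi$, and ergodicity gives $\mu^\Psi(M^\circ)=1$.

On $M^\circ$, put
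$$\hat\Phi=\Phi-\mathfrak p+\log H-\log H\circ K,\qquad\mathcal Qu(z)=\sum_{Kz'=z}e^{\hat\Phi(z')}u(z').$$
Then $\mathcal Q1=1$, and $\mathcal Q$ preserves bounded continuous functions on $M^\circ$. By (7.5),
$$\Big|\mathcal Q^nu-\int u\,d\mu^\Psi\Big|\le C\kappa^n\|u\|_{\mathcal A}\,\frac{w^s}{H}\qquad(u\in\mathcal A).\tag{7.6}$$
So $(\mathcal Q^*)^n\delta_z\to\mu^\Psi$ weakly on $M$, for every $z\in M^\circ$. The convergence also holds weakly on $M^\circ$, because $\mu^\Psi(M^\circ)=1$. It follows that $\mu^\Psi$ is the unique $\mathcal Q$-stationary probability on $M^\circ$. In particular,
$$\int u\cdot v\circ K^n\,d\mu^\Psi=\int\mathcal Q^nu\cdot v\,d\mu^\Psi$$
for bounded measurable $u$ and $v$.

Approximate $w^s/H$ from below by Lipschitz functions with compact support in $M^\circ$. Positivity of $\mathfrak m$ gives $\int w^s/H\,d\mu^\Psi\le\mathfrak m(w^s)<\infty$. So (7.6) gives exponential convergence in $L^1(\mu^\Psi)$, which is the correlation bound in part 2.

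Since $\mathcal Q^nu$ is uniformly bounded, the convergence is also exponential in $L^2(\mu^\Psi)$. Gordin's theorem [Go] gives the central limit theorem whenever $\sum_n\|\mathcal Q^nu-\int u\,d\mu^\Psi\|_2<\infty$. This proves part 2.

### 7.4 The variational problem

We follow Ledrappier's argument for $g$-measures [L1]. Let $\xi$ be a finite partition of $X$ of small diameter. For an invariant measure $\eta$ on $M^\circ$, let $\tilde h(\eta)$ be the conditional entropy of $z$ given $Kz$. This is the conditional entropy of $\pi^{-1}\xi$ given $Kz$.

Conditioning only on $E\pi z$ gives $h(\pi_*\eta)$ instead. By (F1), therefore, $\tilde h(\eta)\le h(\eta)$. Equality holds if $\eta$ is carried by the graph of a function on $X$.

Jensen's inequality on each set $K^{-1}z$ gives $\tilde h(\eta)+\int\hat\Phi\,d\eta\le0$. Equality holds exactly when the conditional probabilities on these sets are $e^{\hat\Phi}$, that is, when $\eta$ is $\mathcal Q$-stationary. Since $\hat\Phi\le0$, fact (F2) applies to $\log H$. Thus
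$$\tilde h(\eta)+\int\Phi\,d\eta\le\mathfrak p,\quad\text{with equality if and only if }\eta=\mu^\Psi.\tag{7.7}$$
In particular, $h(\mu^\Psi)+\int\Phi\,d\mu^\Psi\ge\mathfrak p$.

The entropy of $E$ is upper semicontinuous, $\nu$ is the only equilibrium state of $\phi$, and $\mathcal G$ is a neighborhood of $\nu$. So there is $\varepsilon>0$ such that every invariant $\nu'$ with $h(\nu')+\int\phi\,d\nu'>-\varepsilon$ lies in $\mathcal G$. Take $\Psi$ so small that $|\mathfrak p|+\|\Psi\|_\infty<\varepsilon$.

Let $\eta$ be ergodic and carried by $M^\circ$, with $h(\eta)+\int\Phi\,d\eta\ge\mathfrak p$. By (F1), $\pi_*\eta\in\mathcal G$. By Theorem B, $\eta$ is carried by a graph over $X$, so $\tilde h(\eta)=h(\eta)$. Now (7.7) forces $\eta=\mu^\Psi$ and $h(\eta)+\int\Phi\,d\eta=\mathfrak p$. With the ergodic decomposition, this proves part 1, with $\mathcal P^\circ=\mathfrak p$.

Every ergodic measure lives either on $M^\circ$ or on one boundary torus. On each boundary torus, $\Phi$ has a unique equilibrium state. This gives the first two assertions of part 3.

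At $\Psi=0$, the analytic map $\Psi\mapsto(\mathcal P_0,\mathcal P^\circ,\mathcal P_1)$ has value $(0,0,0)$ and derivative $(\mu_0,\mu,\mu_1)$. These three measures are linearly independent, so the map is a submersion there. Hence any nonempty subset of the three pressures can be made the set of maximal ones. ∎

## 8. Proof of Corollary D, and two examples

**Proof of Corollary D.** By (F1), the ergodic measures of maximal entropy are the lifts of the measure of maximal entropy $\nu$ of $E$. Theorem A counts them. The boundary lifts are exponentially mixing because $\nu$ is. If $\lambda_0,\lambda_1<0$, Theorem C covers the interior lift.

Suppose now that $\lambda_0,\lambda_1>0$. By Theorem A and (5.1), every lift gives $-\psi$ a positive integral. Put $\bar g_l=\min_tS_l(-\psi)$. Lemma 5.1 and the proof of the first bound in (7.1) give $\int e^{-s\bar g_l}\,d\nu\le C\kappa^l$ for small $s$.

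On the natural extension, put $\gamma_l(\omega)=f^l_{T^{-l}\omega}(1/2)$. Then
$$|\zeta(\gamma_{l+1})-\zeta(\gamma_l)|\le C\exp\big(-\bar g_l(\Pi T^{-l}\omega)\big).$$
So $\gamma_l$ converges a.e. to an interior invariant graph $\gamma$, which must be the one defining the interior lift $\mu$. Moreover $\mathbb E|\gamma-\gamma_l|^s\le C\kappa^l$.

Let $u,v\in C^\beta(M)$ have norm at most $1$, and take $s\le\beta$. The functions $u_l(\theta)=u(K^l(\theta,1/2))$ and $v_l(\theta)=v(K^l(\theta,1/2))$ have $C^{\alpha\beta}$ norm at most $C^{l+1}$. The $\mu$-covariance of $u$ and $v\circ K^n$ differs by $O(\kappa^l)$ from the $\nu$-covariance of $u_l$ and $v_l\circ E^n$. The latter is $O(C^l\kappa^n)$. Taking $l=\lfloor\varepsilon n\rfloor$ with $\varepsilon$ small gives exponential decay. ∎

**Example 8.1 (part 3 of Theorem A fails in class $C^1$).** Let $E\theta=3\theta$ on the circle and $\nu=\mathrm{Leb}$. In the coordinate $y=\log(t/(1-t))$, define $f_\theta^{-1}$ by
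$$y\mapsto y-\varepsilon\big(\cos2\pi\theta+b(y)\big),\qquad b(y)=y(1+y^2)^{-3/4},$$
with $\varepsilon>0$ small. We have $|b|<1$, and $b,b'\to0$ at infinity. So $K$ is a $C^1$ Kan-like map with $p=1/2$ and $q=0$, and $\lambda_0=\lambda_1=0$.

Let $\mathcal L$ be the average over the three preimages. The three cosines sum to zero, so
$$\mathcal L(y^2)\le y^2-2\varepsilon\,yb(y)+4\varepsilon^2.$$
Hence, for fixed $z\in M^\circ$, the integrals of $yb(y)$ against $\frac1n\sum_{i<n}(\mathcal L^*)^i\delta_z$ are bounded. The function $yb(y)$ is nonnegative and tends to infinity with $|y|$, so these measures are tight in $M^\circ$.

A limit point is $\mathcal L$-stationary, hence $K$-invariant, and it projects to Lebesgue measure. Its ergodic components are interior lifts. So this map has an interior measure of maximal entropy although $\lambda_0\lambda_1=0$.

**Example 8.2 ($\mathcal G$ can differ from $\mathcal M^-$).** Kan's original map has $E\theta=3\theta$ and $f_\theta(t)=t+\frac1{32}t(1-t)\cos2\pi\theta$. Its fiber maps over the periodic orbit $\{1/4,3/4\}$ are the identity. A small smooth perturbation near these fibers makes both endpoints attracting and creates an interior sink. The periodic measure then lies in $\mathcal M^-$ and has an interior lift with negative exponent, so it is not in $\mathcal G$.
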